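\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the optimal bound on\\ clique transversals in $4$-chordal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a chordal graph with $n\ge 5$ vertices in which every edge lies in a clique of size four.
Cooper, Grzesik and Kr\'al' showed that some set of at most $2(n-1)/7$ vertices meets all non-trivial maximal cliques of $G$,
which settled a conjecture of Andreae and Flotow.
We give a short proof of this theorem.
The only fact about chordal graphs that it requires is Dirac's theorem on simplicial vertices.
\end{abstract}

\section{Introduction}

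This note concerns the number of vertices needed to meet the maximal cliques of a {\em chordal} graph,
i.e., a graph whose induced cycles are all triangles.
By a {\em clique} we mean a set of pairwise adjacent vertices, which we identify with the subgraph that it induces.
It is a {\em $k$-clique} if it has $k$ vertices, {\em non-trivial} if it has at least two, and
{\em maximal} if no other clique contains it.
A set of vertices that intersects all non-trivial maximal cliques of $G$ is a {\em clique transversal}.
We write $\tau(G)$ for the smallest size of such a set and $|G|$ for the number of vertices of $G$.
A chordal graph in which every edge lies in a $k$-clique is called {\em $k$-chordal}.
Note that a $4$-chordal graph has no maximal $2$-cliques, but it may have maximal $3$-cliques.

The bound $\tau(G)\le |G|/k$ holds for $k$-chordal graphs when $k=2$~\cite{bib-aigner+} and when $k=3$~\cite{bib-tuza90}.
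Tuza~\cite{bib-tuza90} and Erd\H os, Gallai and Tuza~\cite{bib-erdos92+} asked whether it also holds when $k=4$.
It does not: Flotow~\cite{bib-flotow92} found small counterexamples, and
Andreae and Flotow~\cite{bib-andreae96+} found an infinite family with $\tau(G)=2|G|/7-O(1)$.
They conjectured that $2|G|/7$ is always an upper bound, and
Andreae~\cite{bib-andreae98} verified this for graphs with no $5$-clique.
Cooper, Grzesik and Kr\'al'~\cite{bib-cooper+} proved the conjecture in the following sharp form.

\begin{theorem}
\label{thm-main}
If $G$ is a $4$-chordal graph with $n\ge 5$ vertices, then $\tau(G)\le\lfloor 2(n-1)/7\rfloor$.
\end{theorem}

The proof in~\cite{bib-cooper+} runs a weighted greedy algorithm on a special tree-decomposition.
The algorithm readily gives $7\tau(G)\le 2n+t$, where $t$ is the number of maximal $3$-cliques.
Most of the work goes into replacing $t$ with $-2$.
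This is done by a case analysis that saves one unit in every branch of the decomposition,
followed by a longer one, concerning the cliques near its leaves, for $t=0$.

We give a proof that needs neither case analysis and uses no tree-decompositions.
We keep the weights from~\cite{bib-cooper+}, and
the four rules of Subsection~\ref{sub-basic} are a condensed form of rules used there.
Two arguments are new.
First, when the algorithm reaches the configuration that obstructs a saving,
we leave that configuration in place and process the rest of the graph towards it.
Averaging over four pairs of vertices then saves both missing units at once (Lemma~\ref{lm-fork}).
Second, maximal $3$-cliques are kept out of the algorithm altogether:
we cut the graph into three pieces at such a clique and apply induction (Subsection~\ref{sub-triangle}).
For completeness, Section~\ref{sec-lower} recalls why the bound is tight.

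\section{Simplicial vertices of chordal graphs}

We write $N[v]$ for the set consisting of a vertex $v$ and its neighbors, and call $v$ {\em simplicial} if $N[v]$ is a clique.
Dirac~\cite{bib-dirac61} proved that every chordal graph is complete or has two non-adjacent simplicial vertices.
Since a clique cannot contain two non-adjacent vertices, we obtain the following.

\begin{lemma}
\label{lm-dirac}
If $K$ is a possibly empty clique of a chordal graph $G$ and $K\ne V(G)$, then $G$ has a simplicial vertex outside $K$.
\end{lemma}

Induced subgraphs of chordal graphs are chordal, so we can reduce $G$ to any prescribed clique by deleting simplicial vertices one at a time.
Lemma~\ref{lm-dirac} also allows us to cut a graph at a maximal $3$-clique.

\begin{lemma}
\label{lm-split}
Let $T$ be a maximal $3$-clique of a $4$-chordal graph $G$, and let $e_1,e_2,e_3$ be its edges.
There are $4$-chordal induced subgraphs $G_1,G_2,G_3$ of $G$ such that
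\begin{itemize}
\item $V(G_i)\cap T=e_i$ for every $i$, and the three sets $V(G_i)\setminus T$ partition $V(G)\setminus T$, and
\item every maximal clique of $G$ other than $T$ is a maximal clique of some $G_i$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that no connected set $D\subseteq V(G)\setminus T$ contains a neighbor of each vertex of $T$.
Otherwise, take a smallest such $D$.
By Lemma~\ref{lm-dirac}, some $v\in D$ is simplicial in $G[D\cup T]$.
Since $T$ is maximal, $D\ne\{v\}$, so $v$ has a neighbor $u\in D$.
As $u$ is adjacent to all other neighbors of $v$ in $D\cup T$,
the set $D\setminus\{v\}$ is connected and still contains a neighbor of each vertex of $T$, a contradiction.

Hence, we can assign each component of $G-T$ to an edge $e_i$ that contains all its neighbors in $T$.
Let $G_i$ be induced by $e_i$ and the components assigned to $e_i$.
A clique that is not a subset of $T$ meets exactly one component of $G-T$, and so it lies in one of the graphs $G_j$.
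This gives the statement on maximal cliques.
Moreover, each edge of $G_i$ lies in a $4$-clique of $G$, and this clique lies in some $G_j$.
Distinct graphs $G_i$ and $G_j$ share only one vertex, so $j=i$. Thus $G_i$ is $4$-chordal.
\end{proof}

\section{Clique transversals in chordal graphs}

We first treat the maximal cliques with at least four vertices, which we call {\em large}.
Maximal $3$-cliques play no role until Subsection~\ref{sub-triangle}.

\subsection{Basic algorithm}
\label{sub-basic}

A {\em demand} is a clique with one, two or three vertices.
We call it a {\em singleton}, a {\em pair} or a {\em triple}, and give it {\em weight} $5$, $3$ or $2$, respectively.
An {\em instance} $(G,F)$ consists of a chordal graph $G$ and a finite family $F$ of demands in $G$, with repetitions allowed.
A {\em solution} is a set of vertices that meets every demand of $F$ and every large maximal clique of $G$.
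If $w(F)$ is the total weight of $F$ and $\tau(G,F)$ is the smallest size of a solution,
the {\em surplus} of the instance is
\[ s(G,F)=2|G|+w(F)-7\tau(G,F). \]

Let $v$ be a simplicial vertex of $G$, and let $F_v$ be the family of demands containing $v$.
To {\em eliminate} $v$, we change $F$ by the first applicable rule below and then delete $v$ from $G$.
The result is an instance $(G-v,F')$.
The {\em gain} of this step is $2+w(F)-w(F')$, reduced by $7$ if Rule~2 is used.

\begin{description}
\item[Rule 1.] If $F_v$ is empty, add a triple formed by any three neighbors of $v$; the gain is $0$.
               If $v$ has fewer than three neighbors, add nothing instead; the gain is $2$.
\item[Rule 2.] If $w(F_v)\ge 5$, discard $F_v$. The gain is $w(F_v)-5$.
\item[Rule 3.] If $F_v$ consists of two triples sharing a vertex $y\ne v$, replace them with the singleton $\{y\}$.
               The gain is $1$.
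\item[Rule 4.] Otherwise, $F_v$ consists of one pair, one triple, or two triples meeting only in $v$.
               Remove $v$ from each of these demands. The gain is $0$, $1$ or $0$, respectively.
\end{description}

\begin{lemma}
\label{lm-step}
Eliminating a vertex decreases the surplus by at least the gain of the step.
In particular, it never increases the surplus, and every instance has non-negative surplus.
\end{lemma}

\begin{proof}
Let $X'$ be a smallest solution of $(G-v,F')$.
Set $X=X'\cup\{v\}$ if Rule~2 was used, and $X=X'$ otherwise.
For the first assertion, it suffices to show that $X$ is a solution of $(G,F)$.
Demands that avoid $v$ remain in $F'$, and maximal cliques that avoid $v$ remain maximal in $G-v$.
So only the demands in $F_v$ and the clique $N[v]$, which contains all of them, need to be checked.
Under Rule~1, $N[v]$ is not large or it contains the new triple.
Under Rule~2, we have $v\in X$.
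Under Rules~3 and~4, $F_v$ is non-empty and each of its demands contains a demand of $F'$.

All gains are non-negative.
By Lemma~\ref{lm-dirac}, we can eliminate all vertices and reach the empty instance, whose surplus is zero.
This gives the remaining assertions.
\end{proof}

\subsection{Chordal graphs with no maximal $3$-cliques}

A {\em fork} is a simplicial vertex $x$ such that $F_x$ consists of two triples meeting only in $x$.
Eliminating a fork gains nothing, but the next lemma shows that we never have to do so.

\begin{lemma}
\label{lm-fork}
Every instance with a fork has surplus at least two.
\end{lemma}

\begin{proof}
Let $x$ be a fork with triples $A\cup\{x\}$ and $B\cup\{x\}$.
Since $x$ is simplicial, $K=A\cup B\cup\{x\}$ is a $5$-clique.
Using Lemma~\ref{lm-dirac}, eliminate all vertices outside $K$.
Whenever Rule~1 is applied to a neighbor of $x$, choose the new triple inside $A\cup B$;
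this is possible because $N[x]$ is a clique.
The two triples of the fork are never changed, and no other demand ever contains $x$.
We therefore end with the graph $K$, these two triples, and a family $F^*$ of demands inside $A\cup B$.
By Lemma~\ref{lm-step}, it is enough to bound the surplus of this final instance.
It equals $14+w(F^*)-7m$, where $m$ is the smallest size of a solution.

If $F^*$ is empty, then $\{x\}$ is a solution and the surplus is $7$. So assume that $w(F^*)\ge 2$.
Each of the four sets $\{a,b\}$ with $a\in A$ and $b\in B$ meets $K$ and both triples of the fork.
A singleton of $F^*$ is missed by two of these sets, a pair by at most one, and a triple by none.
Thus a demand of weight $p$ is missed by at most $2p/5$ of the four sets, and so
one of the sets misses only $j\le w(F^*)/10$ demands.
Adding a vertex from each missed demand shows that $m\le 2+j$.
The surplus is therefore at least $w(F^*)-7j$, which is at least $2$ if $j=0$ and at least $3j\ge 3$ otherwise.
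\end{proof}

The following theorem implies Theorem~\ref{thm-main} for graphs with no maximal $3$-cliques.

\begin{theorem}
\label{thm-large}
In every chordal graph $G$ with $n\ge 5$ vertices, some set of at most $2(n-1)/7$ vertices meets all large maximal cliques.
\end{theorem}

\begin{proof}
If $G$ is complete, one vertex suffices.
Otherwise, fix a simplicial vertex $r$ and let $K=N[r]$, so that $K\ne V(G)$.
We need to show that $s(G,\emptyset)\ge 2$.
Starting from $(G,\emptyset)$, eliminate all vertices outside $K$, and let $(K,F)$ be the resulting instance.
No eliminated vertex is adjacent to $r$, so no demand contains $r$.

If $F$ is non-empty, then every solution of $(K-r,F)$ meets $K$ and hence is a solution of $(K,F)$.
Lemma~\ref{lm-step} gives $s(G,\emptyset)\ge s(K,F)\ge s(K-r,F)+2\ge 2$.

Suppose that $F$ is empty.
Then $s(K,F)$ is $2|K|-7$ if $|K|\ge 4$ and $2|K|$ otherwise, so $s(K,F)\ge 1$.
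By Lemmas~\ref{lm-step} and~\ref{lm-fork}, it suffices to find a step that has positive gain or eliminates a fork.
The first step uses Rule~1, and we may assume that it adds a triple, since otherwise its gain is $2$.
No demand is left at the end, so some step uses a rule other than Rule~1.
Let $v$ be the vertex eliminated in the first such step.
Just before this step, all demands are triples and at least one of them contains $v$.
If $v$ lies in one triple, the gain is $1$ by Rule~4.
If it lies in two, then $v$ is a fork or the gain is $1$ by Rule~3.
If it lies in three or more, the gain is at least $1$ by Rule~2.
\end{proof}

\subsection{Chordal graphs with maximal $3$-cliques}
\label{sub-triangle}

Call a vertex {\em useless} in a graph $H$ if it belongs to no smallest clique transversal of $H$.
We exploit useless vertices by attaching a new clique to them.
A similar device appears in Campbell's work on transversals of $4$-uniform hypergraphs~\cite[Lemma 4]{bib-campbell26}.

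\begin{lemma}
\label{lm-attach}
Let $e$ be an edge of a $4$-chordal graph $H$, and let $Z$ be the possibly empty set of its useless ends.
Let $H^+$ be obtained from $H$ by adding $4-|Z|$ new vertices, adjacent to each other and to the vertices of $Z$.
Then $H^+$ is $4$-chordal and $\tau(H^+)\ge\tau(H)+1$.
\end{lemma}

\begin{proof}
The new vertices are simplicial and form a maximal $4$-clique $Q$ together with $Z$, so $H^+$ is $4$-chordal.
Every non-trivial maximal clique of $H$ has at least three vertices, and so it remains maximal in $H^+$.
Hence, if $X$ is a clique transversal of $H^+$, then $X\cap V(H)$ is a clique transversal of $H$.
Since $X$ meets $Q$, it contains a new vertex or a vertex useless in $H$.
In both cases, $|X|>\tau(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We prove that $7\tau(G)\le 2n-2$ by induction on $n$.
By Theorem~\ref{thm-large}, we may assume that $G$ has a maximal $3$-clique $T$.
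Let $e_i$ and $G_i$, $i\in\{1,2,3\}$, be as in Lemma~\ref{lm-split}, and
let $z_i$ be the number of ends of $e_i$ that are useless in $G_i$.
Each $G_i$ is $4$-chordal and has an edge, so $|G_i|\ge 4$.
Since $|G_1|+|G_2|+|G_3|=n+3$, we also have $|G_i|\le n-5$.

The graph $G_i^+$ obtained from $G_i$ and $e_i$ in Lemma~\ref{lm-attach} has $|G_i|+4-z_i$ vertices,
which is between $6$ and $n-1$.
By induction, $7(\tau(G_i)+1)\le 2(|G_i|+4-z_i)-2$, i.e.,
\[ 7\tau(G_i)\le 2|G_i|-1-2z_i. \]
Setting $\sigma=\tau(G_1)+\tau(G_2)+\tau(G_3)$ and $z=z_1+z_2+z_3$, we obtain
\[ 7\sigma\le 2n+3-2z. \]
The union of smallest clique transversals of $G_1$, $G_2$ and $G_3$ meets
all non-trivial maximal cliques of $G$, except possibly $T$.
Each vertex of $T$ lies in two of the three graphs, and $z$ counts how many of these six occurrences are useless.
\begin{itemize}
\item If $z\le 2$, some vertex of $T$ is useless in neither of its two graphs.
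      We choose both transversals to contain it. Then $\tau(G)\le\sigma-1$, and so $7\tau(G)\le 2n-4$.
\item If $3\le z\le 5$, we can choose one of the three transversals to meet $T$.
      Then $\tau(G)\le\sigma$, and so $7\tau(G)\le 2n-3$.
\item If $z=6$, we add a vertex of $T$ to the union.
      Then $\tau(G)\le\sigma+1$, and so $7\tau(G)\le 2n-2$.\qedhere
\end{itemize}
\end{proof}

\section{Lower bound}
\label{sec-lower}

The tightness of Theorem~\ref{thm-main} was established in~\cite{bib-cooper+} by extending a construction from~\cite{bib-andreae96+}.
The graphs below are a minor variant of those examples.

\begin{proposition}
\label{prop-lower}
For each $n\ge 5$, some $4$-chordal graph $G$ with $n$ vertices satisfies $\tau(G)\ge\lfloor 2(n-1)/7\rfloor$.
\end{proposition}

\begin{proof}
For $n\le 7$, take the complete graph.
For $k\ge 0$, take a tree with $k$ nodes of degree three and $k+2$ leaves.
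Replace the former with $3$-cliques and the latter with $4$-cliques, all pairwise disjoint.
For each edge of the tree, select an edge in each of the two corresponding cliques and make their four ends pairwise adjacent.
Do this so that every edge of each of the $k$ original $3$-cliques is selected exactly once.

The resulting graph has $7k+8$ vertices.
It is chordal, since it can be built by repeatedly gluing on a complete graph along an edge, and each of its edges lies in a $4$-clique.
The $2k+2$ disjoint original cliques remain maximal, since no vertex outside one of them has three neighbors in it.
If $7k+8\le n\le 7k+11$, the required bound is $2k+2$, and we add isolated vertices to reach $n$ vertices.
If $7k+12\le n\le 7k+14$, it is $2k+3$, and we add a disjoint $4$-clique and then isolated vertices.
\end{proof}

\begin{thebibliography}{9}
\bibitem{bib-aigner+}
M.~Aigner and T.~Andreae:
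{\em Vertex-sets that meet all maximal cliques of a graph\/},
manuscript, 1986.
\bibitem{bib-andreae98}
T.~Andreae:
{\em On the clique-transversal number of chordal graphs\/},
Discrete Math. {\bf 191} (1998), 3--11.
\bibitem{bib-andreae96+}
T.~Andreae and C.~Flotow:
{\em On covering all cliques of a chordal graph\/},
Discrete Math. {\bf 149} (1996), 299--302.
\bibitem{bib-campbell26}
J.~M.~Campbell:
{\em On a problem of Erd\H os and Tuza concerning hypergraph transversals\/},
arXiv:2612.09852, 2026.
\bibitem{bib-cooper+}
J.~W.~Cooper, A.~Grzesik, and D.~Kr\'al':
{\em Optimal-size clique transversals in chordal graphs\/},
arXiv:1601.05305, 2016.
\bibitem{bib-dirac61}
G.~A.~Dirac:
{\em On rigid circuit graphs\/},
Abh. Math. Sem. Univ. Hamburg {\bf 25} (1961), 71--76.
\bibitem{bib-erdos92+}
P.~Erd\H os, T.~Gallai, and Zs.~Tuza:
{\em Covering the cliques of a graph with vertices\/},
Discrete Math. {\bf 108} (1992), 279--289.
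\bibitem{bib-flotow92}
C.~Flotow:
{\em Obere Schranken f\"ur die Clique-Transversalzahl eines Graphen\/},
thesis, Univ.~Hamburg, 1992.
\bibitem{bib-tuza90}
Zs.~Tuza:
{\em Covering all cliques of a graph\/},
Discrete Math. {\bf 86} (1990), 117--126.
\end{thebibliography}
\end{document}
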